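\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Global well-posedness in $H^{1/4}$ for 2d modified ZK]{Global well-posedness in $H^{1/4}$\\ for the 2d modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the modified Zakharov-Kuznetsov equation on the plane is globally well-posed in $H^s$ for every $s\ge\frac14$, with at most polynomial growth of the norm for $\frac14\le s<1$. The data are arbitrary in the defocusing case, and have less mass than the ground state in the focusing case. This is the whole range in which the flow map is smooth. The previous ranges were $s>\frac34$, due to Bhattacharya, Farah and Roudenko \cite{BFR}, and $s>\frac23$, due to Nowicki-Koth \cite{NK}.
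\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the initial value problem (IVP) for the modified Zakharov-Kuznetsov (mZK) equation
\begin{equation}\label{mzk}
\begin{cases}
u_t+\partial_x\Delta u+\sigma\partial_x(u^3)=0, & (x,y)\in\R^2,\ t\in\R,\\
u(0,x,y)=u_0(x,y).
\end{cases}
\end{equation}
The equation is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. It is the cubic version of the model for ion-acoustic waves derived in \cite{ZK}.

The local theory in $H^s(\R^2)$ was developed by Biagioni and Linares \cite{BL} for $s=1$, by Linares and Pastor \cite{LP1} for $s>\frac34$, and by Ribaud and Vento \cite{RV} for $s>\frac14$. Kinoshita \cite{Ki} reached $s=\frac14$ and showed that the flow map is not $C^3$ for $s<\frac14$. Global well-posedness below $H^1$, with a restriction on the mass in the focusing case, was obtained by Linares and Pastor \cite{LP2} for $s>\frac{53}{63}$. Using the $I$-method, Bhattacharya, Farah and Roudenko \cite{BFR} lowered this to $s>\frac34$, and Nowicki-Koth \cite{NK} recently lowered it to $s>\frac23$. Correia and Kinoshita \cite{CoKi} proved global existence and scattering for small data in a critical anisotropic space.

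Smooth solutions conserve the $L^2$ norm and the energy
$$
\E[u]=\frac12\int_{\R^2}|\nabla u|^2-\frac\sigma4\int_{\R^2}u^4 .
$$
The scaling $u\mapsto\lambda u(\lambda^3t,\lambda x,\lambda y)$ preserves both the equation and the $L^2$ norm. Let $\varphi$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta\varphi-\varphi+\varphi^3=0$. Weinstein's inequality \cite{We}
\begin{equation}\label{GN}
\norm{f}_4^4\le 2\norm{\varphi}_2^{-2}\,\norm{f}_2^2\,\norm{\nabla f}_2^2
\end{equation}
shows that in the focusing case the energy controls the gradient when the mass is less than that of $\varphi$.

Our main result closes the gap between the local and the global theory.

\begin{thm}\label{thm:main}
Let $s\ge\frac14$. The IVP \eqref{mzk} is globally well-posed for all $u_0\in H^s(\R^2)$ if $\sigma=-1$. If $\sigma=1$, it is globally well-posed for all $u_0\in H^s(\R^2)$ with
\begin{equation}\label{mass}
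\norm{u_0}_2<\norm{\varphi}_2 .
\end{equation}
Moreover, there is an absolute constant $\beta>0$ such that, for $\frac14\le s<1$ and all $T>0$,
\begin{equation}\label{growth}
\sup_{|t|\le T}\norm{u(t)}_{H^s}\le C\,(1+T)^{\frac{s(1-s)}{12s-3+\beta}} .
\end{equation}
Here $C$ depends only on $s$, on $\norm{u_0}_{H^s}$ and, if $\sigma=1$, on $\norm{\varphi}_2-\norm{u_0}_2$.
\end{thm}

\begin{rem}
By Kinoshita's result, $\frac14$ is the lowest index at which the flow map can be smooth. Lan and Yuan \cite{LY} constructed a finite time blow-up solution of regularity above $\frac34$ with exactly the mass of $\varphi$. So equality cannot be allowed in \eqref{mass} when $\frac14\le s\le\frac34$. The exponent in \eqref{growth} is smaller than the exponents $\frac{1-s}{4s-3}+$ of \cite{BFR} and $\frac{2s(1-s)}{3(3s-2)}+$ of \cite{NK}. We do not know whether the norm stays bounded, nor whether a merely continuous flow exists for $0<s<\frac14$.
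\end{rem}

The proof also describes blow-up for data of any mass. Concentration below the energy space was studied by Bhattacharya \cite{Bh} for $s>\frac{17}{18}$.

\begin{thm}\label{thm:conc}
Let $\sigma=1$ and $u_0\in H^{1/4}(\R^2)$. If the solution has a finite maximal time of existence $T^*$, then for every $r>0$
$$
\limsup_{t\uparrow T^*}\ \sup_{z_0\in\R^2}\norm{u(t)}_{L^2(B(z_0,r))}\ge\norm{\varphi}_2 .
$$
\end{thm}

The $I$-method \cite{CKSTT} bounds the increment of a modified energy on each interval of local existence and adds up these bounds. This ignores the fact that a wave of frequency $K$ moves to the left with speed about $K^2$, and so crosses the low-frequency part of the solution only once. To use this fact, we apply Kato's smoothing identity \cite{Ka,Fa} with a weight built from the solution, namely the primitive in $x$ of its low-frequency mass density. The weight can be used as long as little mass crosses the frequency cutoff. That mass is in turn controlled by the same estimate at a lower frequency, and an induction on the length of the time interval closes the argument.

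The only limit on the time comes from the degeneracy of the dispersion on the lines $\eta^2=3\xi^2$. A piece of the solution with frequency $K$ and $L^2$ norm $d$ is controlled for a time of order $K^{-3}d^{-12}$. This time is of order one when $d=K^{-1/4}$.

Several of these ideas have antecedents. Our weighted identity is an interaction Morawetz, or bilinear virial, identity in the sense of Planchon and Vega \cite{PV}. Ifrim and Tataru \cite{IT} combine such identities with frequency envelopes to get long-time bilinear bounds for cubic equations. Strichartz estimates on intervals that lengthen with the frequency are due to Dodson \cite{D1,D2}. The closest argument we know is Wang's recent proof \cite{Wa} of global well-posedness for the 2d defocusing cubic Schr\"odinger equation. It also controls the energy of the low frequencies through $L^2$ bounds for translated products, and Lemmas \ref{lem:forms} and \ref{lem:energy} have counterparts there.

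Section \ref{S:not} contains notation, the local theory and a Strichartz estimate. In Section \ref{S:smooth} we prove a smoothing estimate with moving weights, and in Section \ref{S:bil} we construct such weights from the solution. Section \ref{S:long} contains the induction. The almost conservation law is proved in Section \ref{S:energy}, and the two theorems in Section \ref{S:proof}.

\section{Notations, local theory and linear estimates}\label{S:not}

We write $z=(x,y)$, with dual variable $\zeta=(\xi,\eta)$, and $\jap{a}=(1+|a|^2)^{1/2}$. The norm of $L^p(\R^2)$ is $\norm{\cdot}_p$. For a compact time interval $J$, we abbreviate $L^p(J\times\R^2)$ to $L^p(J)$. A function is called smooth on $J$ if it lies in $C^1(J;H^k)$ for every $k$.

The letters $K,M,N,R,\kappa$ denote elements of $2^{\mathbb Z}$. Fix a radial $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. Let $P_{\le K}$ be the multiplier with symbol $\chi(\zeta/K)$, and put
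$$
P_K=P_{\le K}-P_{\le K/2},\qquad P_{>K}=1-P_{\le K}.
$$
The symbol of $P_K$ is supported in $\mathcal A_K=\{K/2\le|\zeta|\le2K\}$. We write $u_K$, $u_{\le K}$ and $u_{>K}$ for the projections of $u$.

Let $U(t)=e^{-t\partial_x\Delta}$. The change of variables $(x,y)\mapsto2^{-2/3}(x+\sqrt3y,\,x-\sqrt3y)$ of Gr\"unrock and Herr \cite{GH} turns $\partial_x\Delta$ into $\partial_x^3+\partial_y^3$. We call the new variables symmetrized.

\subsection{Local theory}
Let $X_{s,b}$ be the Bourgain space of $U(t)$, with norm $\norm{U(-t)f(t)}_{H^b_tH^s_z}$. The next result is stated in \cite{Ki} in the symmetrized variables.

\begin{thm}[Kinoshita \cite{Ki}]\label{thm:local}
For every $s\ge\frac14$ there are $b\in(\frac12,1)$ and $\eps>0$ such that
$$
\norm{\partial_x(f_1f_2f_3)}_{X_{s,b-1+\eps}}\lesssim\prod_{j=1}^3\norm{f_j}_{X_{s,b}}.
$$
Hence \eqref{mzk} is locally well-posed in $H^s(\R^2)$, with uniqueness in $X_{s,b}$.
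\end{thm}

We use three standard consequences, valid for either sign.
\begin{itemize}
\item If the maximal time $T^*$ is finite, then $\norm{u(t)}_{H^s}\to\infty$ as $t\uparrow T^*$.
\item For $T<T^*$, the solution depends continuously on the data in $C([0,T];H^s)$.
\item Higher regularity persists up to $T^*$. Indeed, since $\jap{\zeta_1+\zeta_2+\zeta_3}^k\lesssim\sum_j\jap{\zeta_j}^k$, additional derivatives enter the trilinear estimate linearly.
\end{itemize}

\subsection{Linear estimates}

\begin{lemma}\label{lem:str}
Let $t_0\in J$ and $\theta\ge(K^3|J|)^{1/24}$. If $f$ and $G(t)$ have Fourier support in $\mathcal A_K$, then
$$
\norm{U(t)f}_{L^4(J)}\lesssim\theta K^{-1/4}\norm{f}_2,\qquad
\Big\|\int_{t_0}^tU(t-t')G(t')\,dt'\Big\|_{L^4(J)}\lesssim\theta^2K^{-1/2}\norm{G}_{L^{4/3}(J)} .
$$
\end{lemma}

\proof
Work in the symmetrized variables. Choose a multiplier $Q$ with real symbol $q_1(\xi/K)q_2(\eta/K)+q_3(\xi/K)q_4(\eta/K)$ equal to $1$ on the frequency support, where $q_j\in C_c^\infty$ and $q_1,q_4$ vanish near $0$. Van der Corput's lemma, applied in each variable, bounds the kernel of $U(t)Q$ by $C(K|t|)^{-1/2}|t|^{-1/3}$. Interpolation with the $L^2$ bound gives
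$$
\norm{U(t)Q}_{L^{4/3}\to L^4}\lesssim K^{-1/4}|t|^{-5/12}.
$$
The $L^2$ norm of $|t|^{-5/12}$ on $\{|t|\le|J|\}$ is $C|J|^{1/12}$, so Young's inequality in time gives the second estimate. It gives the same bound for the integral over all of $J$, and the first estimate follows by the $TT^*$ argument.
\qed

\medskip
We also need the Christ-Kiselev lemma \cite{CK}. Let $X,Y$ be Banach spaces and $p<q$. If $g\mapsto\int_Jk(t,t')g(t')\,dt'$ is bounded from $L^p(J;X)$ to $L^q(J;Y)$, then so is the operator with the integral restricted to $t'<t$. The norm increases at most by a factor depending on $p$ and $q$.

\section{A weighted smoothing estimate}\label{S:smooth}

We call a function $\rho\ge0$ on $\R$ \emph{$K$-moderate} if
$$
\rho(x+h)\le2\jap{Kh}^2\rho(x)\qquad\text{for all }x,h.
$$
We regard it as a function on $\R^2$ that does not depend on $y$. Let $Q$ be convolution with $K^2q(Kz)$, where $q$ is a fixed Schwartz function. For $K$-moderate $\rho$, Young's inequality gives
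\begin{equation}\label{wB}
\norm{\rho^{1/2}Qf}_2\lesssim\norm{\rho^{1/2}f}_2 .
\end{equation}
If $w$ has Fourier support in $\mathcal A_K$, then $Kw=Q_1w_x+Q_2w_y$ for two such operators. Hence there is an absolute constant $c_0>0$ with
\begin{equation}\label{c0}
\int\rho\,|\nabla w|^2\ge2c_0K^2\int\rho\,w^2 .
\end{equation}

Let $\W_K(J)$ be the set of $\rho\in C^1(J;W^{3,1}(\R))$ such that each $\rho(t)$ is $K$-moderate and, for some $j\in C(J;W^{1,1}(\R))$ and some $e$,
\begin{equation}\label{W}
\rho_t+\rho_{xxx}+j_x=e,\qquad|j|\le c_0K^2\rho,\qquad\sup_{t\in J}\norm{\rho(t)}_{L^1(\R)}+\norm{e}_{L^1(J\times\R)}\le1 .
\end{equation}
These are densities that are almost conserved and move more slowly than waves of frequency $K$. Define
$$
\norm{w}_{Y_K(J)}=K\sup_{\rho\in\W_K(J)}\norm{\rho^{1/2}w}_{L^2(J)} .
$$
Restricting a weight to a subinterval preserves \eqref{W}, so $\norm{w}^2_{Y_K(J)}$ is subadditive in $J$. If $w$ has Fourier support in $\mathcal A_K$, Bernstein's inequality in $x$ gives
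\begin{equation}\label{Ytriv}
\norm{w}_{Y_K(J)}^2\lesssim K^3|J|\sup_{t\in J}\norm{w(t)}_2^2 .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $J=[t_0,t_1]$, $\rho\in\W_K(J)$ and $\theta\ge(K^3|J|)^{1/24}$. Let $w$ be smooth, with Fourier support in $\mathcal A_K$, and suppose that
$$
w_t+\partial_x\Delta w=\partial_xP_K(\rho^{1/2}g+f).
$$
Then, with an absolute constant $C_1$,
$$
\norm{w}_{Y_K(J)}+\theta^{-1}K^{1/4}\norm{w}_{L^4(J)}\le C_1\big(\norm{w(t_0)}_2+\norm{g}_{L^2(J)}+\theta K^{3/4}\norm{f}_{L^{4/3}(J)}\big).
$$
\end{lemma}

\proof
Let $G$ be the right-hand side of the equation. For any function $F$ with $|F|\le1$, we move $\partial_xP_K$ onto $Fw$ and use \eqref{wB} to get
$$
\int_J\Big|\int FwG\,dz\Big|\,dt\lesssim Z:=\norm{w}_{Y_K(J)}\norm{g}_{L^2(J)}+K\norm{w}_{L^4(J)}\norm{f}_{L^{4/3}(J)} .
$$
The choice $F=1$ gives $\sup_J\norm{w(t)}_2^2\lesssim\norm{w(t_0)}_2^2+Z$.

Now take any $\tilde\rho\in\W_K(J)$, with associated functions $j$ and $e$, and let $F(t,x)=\int_{-\infty}^x\tilde\rho$. Then $0\le F\le1$ and $F_t+F_{xxx}=-j+\int_{-\infty}^xe$. Integration by parts gives Kato's identity
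$$
\frac{d}{dt}\int Fw^2+\int\tilde\rho\,(3w_x^2+w_y^2)=\int(F_t+F_{xxx})w^2+2\int FwG .
$$
By \eqref{c0}, the second term on the left absorbs the contribution of $j$. The contribution of $e$ is at most $\sup_J\norm{w(t)}_2^2$ after integration in time. Taking the supremum over $\tilde\rho$, we obtain
\begin{equation}\label{Yen}
\norm{w}_{Y_K(J)}^2\lesssim\norm{w(t_0)}_2^2+Z .
\end{equation}

For free solutions, \eqref{Yen} gives $\norm{\rho^{1/2}U(t)\partial_xP_Kh}_{L^2(J)}\lesssim\norm{h}_2$. The dual estimate is
$$
\Big\|\int_JU(-t')\partial_xP_K(\rho^{1/2}g)(t')\,dt'\Big\|_2\lesssim\norm{g}_{L^2(J)} .
$$
We compose this with the first estimate of Lemma \ref{lem:str} and apply the Christ-Kiselev lemma with $p=2$, $q=4$. This bounds the Duhamel integral of the term containing $g$ by $C\theta K^{-1/4}\norm{g}_{L^2(J)}$ in $L^4(J)$. Lemma \ref{lem:str} handles the initial data and the term containing $f$, so the $L^4$ bound follows. Inserting it in \eqref{Yen} gives the bound for $\norm{w}_{Y_K(J)}$, which is finite by \eqref{Ytriv}.
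\qed

\section{A bilinear estimate for the nonlinear flow}\label{S:bil}

In Sections \ref{S:bil}--\ref{S:energy}, $u$ is a smooth solution of \eqref{mzk} with $\norm{u_0}_2\le m$, where $m\ge1$. Implicit constants may depend on $m$.

\subsection{The mass density as a weight}
Let $\omega=c\,\psi^2*\jap{\cdot}^{-2}$. Here $\psi\ne0$ is a real Schwartz function on $\R$ with Fourier support in $[-\frac1{32},\frac1{32}]$, and $c$ is chosen so that $\int\omega=1$. Then $\omega$ is $1$-moderate, $\omega\gtrsim\jap{x}^{-2}$, and $\widehat\omega$ is supported in $[-\frac1{16},\frac1{16}]$. Put $\omega_K(x)=K\omega(Kx)$ and, with $v=u_{\le K}$,
$$
\rho_K(t)=\omega_K*\int_\R v(t,\cdot,y)^2\,dy .
$$
This function is $K$-moderate, and its integral is at most $m^2$. Since $v=P_{\le2K}v$ and the kernel of $P_{\le2K}$ is $O(K\omega_K(x))$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{point}
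|u_{\le K}(t,x,y)|^2\lesssim K\rho_K(t,x).
\end{equation}

The equation for $v$ is
\begin{equation}\label{veq}
v_t+\partial_x(\Delta v+\sigma v^3)=\sigma\partial_x\big(v^3-P_{\le K}(u^3)\big).
\end{equation}
Multiplying by $2v$ and integrating in $y$, we find $(\partial_t+\partial_x^3)\rho_K+\partial_xj_K=e_K$, where
\begin{align*}
j_K&=-\omega_K*\int_\R\Big(3v_x^2+v_y^2-\frac{3\sigma}2v^4\Big)dy,\\
e_K&=2\sigma\,\omega_K*\int_\R v\,\partial_x\big(v^3-P_{\le K}(u^3)\big)\,dy .
\end{align*}

For functions $f,g$ on $J\times\R^2$, define
$$
[f,g]_{K,J}=K^{1/2}\sup_{z_0\in\R^2}\jap{Kz_0}^{-1}\norm{f(\cdot+z_0)\,g}_{L^2(J)} .
$$
We omit the subscripts when they are clear. This quantity is symmetric, is subadditive in each argument, and is at most $K^{1/2}\norm{f}_{L^4(J)}\norm{g}_{L^4(J)}$. By Minkowski's inequality, applying $P_{\le K}$ or $P_{\le K/32}$ to either argument increases it at most by a constant factor.

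\begin{lemma}\label{lem:bil}
There is a dyadic $R_0=R_0(m)\ge1$ with the following property. If $\norm{e_\kappa}_{L^1(J\times\R)}\le1$ and $M\ge R_0\kappa$, then $\rho_\kappa/(1+m^2)\in\W_M(J)$. In this case, for all $K\ge\kappa$ and all $w$,
\begin{equation}\label{bil}
[u_{\le\kappa},w]_{K,J}\lesssim\frac{(K\kappa)^{1/2}}{M}\norm{w}_{Y_M(J)} .
\end{equation}
\end{lemma}

\proof
Let $v=u_{\le\kappa}$. By \eqref{wB} with the weight $\omega_\kappa(x-\cdot)$, we have $\omega_\kappa*\int|\nabla v|^2dy\lesssim\kappa^2\rho_\kappa$. Bernstein's inequality gives $v^4\lesssim\kappa^2m^2v^2$. Hence $|j_\kappa|\lesssim\kappa^2\rho_\kappa$, which proves the first claim. By \eqref{point}, $|v(t,z+z_0)|\lesssim\kappa^{1/2}\jap{\kappa z_0}\rho_\kappa(t,x)^{1/2}$, and \eqref{bil} follows.
\qed

\subsection{Quadrilinear forms}
Fix $K$, and write $P=P_{\le K}$ and $\mathcal C=Pf_2\,Pf_3\,Pf_4-P(f_2f_3f_4)$. The transfer of mass and energy across the frequency $K$ is described by three forms in $(f_1,f_2,f_3,f_4)$:
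\begin{gather*}
\Lambda_1=\omega_K*\int_\R Pf_1\,\partial_x\mathcal C\,dy,\qquad
\Lambda_2=\int_{\R^2}P_Kf_1\,\partial_xP_K(f_2f_3f_4)\,dz,\\
\Lambda_3=K^{-2}\int_{\R^2}\Delta Pf_1\,\partial_x\mathcal C\,dz .
\end{gather*}
The form $\Lambda_1$ is a function of $x$, and $|\Lambda_1|$ will mean its $L^1(\R)$ norm. We write $\Lambda_i(f)$ for $\Lambda_i(f,f,f,f)$, so that $e_K=2\sigma\Lambda_1(u)$. Finally, set
$$
u^\flat=u_{\le K/32},\qquad u^\sharp=u_{>K/32},\qquad\B_K(J)=[u,u^\sharp]_{K,J} .
$$

\begin{lemma}\label{lem:forms}
Let $\Lambda$ be one of $\Lambda_1,\Lambda_2,\Lambda_3$.
\begin{enumerate}
\item[(i)] $\Lambda$ vanishes if three of its arguments have Fourier support in $\{|\zeta|\le K/16\}$.
\item[(ii)] $\int_J|\Lambda(f_1,\dots,f_4)|\,dt\lesssim[f_a,f_b]\,[f_c,f_d]$ whenever $\{a,b,c,d\}=\{1,2,3,4\}$.
\item[(iii)] $\int_J|\Lambda(u)|\,dt\lesssim\B_K(J)^2$.
\end{enumerate}
\end{lemma}

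\proof
In each form, the sum of the four frequencies has size at most $K/16$. In the situation of (i), all four therefore have size at most $K/4$. Then every cutoff in $\mathcal C$ equals $1$, and the symbol of $P_K$ vanishes. This proves (i).

For (ii), note that $\mathcal C=P_{\le8K}\mathcal C$, and write each multiplier as a convolution. This gives
$$
|\Lambda|\le K\int\Big\|\prod_{j=1}^4f_j(\cdot+z_j)\Big\|_1\,d\nu(z_1,\dots,z_4)
$$
for a positive measure $\nu$ with $\int\prod_j\jap{Kz_j}\,d\nu\lesssim1$. Now apply the Cauchy-Schwarz inequality.

For (iii), expand each argument as $u^\flat+u^\sharp$. By (i), every nonzero term has at least two arguments $u^\sharp$. Place them in different brackets in (ii), and use $[u^\flat,u^\sharp]+[u^\sharp,u^\sharp]\lesssim\B_K(J)$.
\qed

\section{Estimates on long time intervals}\label{S:long}

\begin{propn}\label{prop:long}
For each $\gamma\in(0,1]$ there is $\delta=\delta(m,\gamma)\in(0,1)$ with the following property. Let $u$ be a smooth solution on $[0,T]$ with $\norm{u_0}_2\le m$. Let $N$ and positive numbers $d_K$ satisfy
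\begin{align}
&\tfrac12d_K\le d_{2K}\le d_K,\qquad\sup_{t\in[0,T]}\norm{u_K(t)}_2\le d_K&&\text{for all }K,\label{H1}\\
&TK^3d_K^{12}\le\delta&&\text{for }K\ge N.\label{H2}
\end{align}
Put $\ell_K=T\min(1,K/N)^9$. Then, for every $K$ and every interval $J\subset[0,T]$ with $|J|\le\ell_K$,
\begin{equation}\label{L1}
K^{1/4}\norm{u_K}_{L^4(J)}\le d_K^{1/2},\qquad\norm{u_K}_{Y_K(J)}\lesssim d_K,\qquad\B_K(J)\le\gamma d_K .
\end{equation}
Moreover, on $J$ we have $(\partial_t+\partial_x\Delta)u_K=\partial_xP_K(\rho^{1/2}g+f)$, where $\rho\in\W_K(J)$ and
\begin{equation}\label{L2}
\norm{g}_{L^2(J)}\le d_K,\qquad K^{3/4}\norm{f}_{L^{4/3}(J)}\le d_K^{3/2}.
\end{equation}
\end{propn}

\proof
Replacing $d_K$ by $\min(d_K,m)$ preserves the hypotheses and strengthens the conclusion, so we assume $d_K\le m$. For $K\le N$ we have $d_K\le Nd_N/K$. Thus \eqref{H2} gives
\begin{equation}\label{H3}
K^3\ell_Kd_K^{12}\le\delta\qquad\text{for all }K.
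\end{equation}

Let $A=3C_1$, where $C_1$ is the constant in Lemma \ref{lem:lin}. We will choose $R\ge64R_0$ large, then $\eps$ small, and then $\delta$ small, all depending only on $m$ and $\gamma$. The implicit constants below do not depend on these choices. For $0<\lambda\le1$, let $S(\lambda)$ be the statement that, for all $K$ and all $J\subset[0,T]$ with $|J|\le\lambda\ell_K$,
$$
K^{1/4}\norm{u_K}_{L^4(J)}\le\eps d_K^{1/2},\qquad\norm{u_K}_{Y_K(J)}\le Ad_K,\qquad\norm{e_K}_{L^1(J\times\R)}\le\eps .
$$

\medskip
\textbf{Step 1.} \emph{$S(\lambda)$ holds for small $\lambda$, depending on $u$.}
Let $H=\sup_{[0,T]}\norm{u(t)}_{H^3}$. Bernstein's inequality gives $K\norm{u_K}_{L^4(J)}^4\lesssim|J|H^2d_K^2$. Also $\norm{e_K}_{L^1(J\times\R)}\lesssim|J|H^4$, uniformly in $K$. By \eqref{Ytriv}, $\norm{u_K}^2_{Y_K(J)}\lesssim|J|N^3d_K^2$ for $K\le N$. For $K\ge N$ we use $d_K\ge Nd_N/K$ to get
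$$
\norm{u_K}^2_{Y_K(J)}\lesssim|J|K^{-2}H^2\le|J|H^2(Nd_N)^{-2}d_K^2 .
$$
Since $|J|\le\lambda T$, the claim follows.

\medskip
It now suffices to show that $S(\lambda/2)$ implies $S(\lambda)$, together with \eqref{L1} and \eqref{L2} for $|J|\le\lambda\ell_K$. Assume $S(\lambda/2)$, fix $K$ and $J$ with $|J|\le\lambda\ell_K$, and set
$$
\kappa=K/R,\qquad l=u_{\le\kappa},\qquad h=u_{>\kappa}.
$$

\textbf{Step 2.} \emph{Subdivision.}
For $M\ge\kappa$, the interval $J$ is a union of $2R^9$ intervals of length at most $\lambda\ell_M/2$, and $d_M\le Rd_K$. For $M\ge K/32$, a bounded number of intervals suffices, and $d_M\lesssim d_K$. We require $2R^9\eps\le1$. Then $S(\lambda/2)$ gives
\begin{gather}
\norm{e_\kappa}_{L^1(J\times\R)}\le1,\qquad\norm{u_M}_{Y_M(J)}\lesssim d_K\quad\text{for }M\ge K/32,\label{sub1}\\
\norm{h}_{L^4(J)}\lesssim\sum_{M>\kappa}R^{9/4}\eps M^{-1/4}(Rd_K)^{1/2}\lesssim R^3\eps K^{-1/4}d_K^{1/2}.\label{sub2}
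\end{gather}
By Lemma \ref{lem:bil}, the weight $\rho=\rho_\kappa/(1+m^2)$ belongs to $\W_M(J)$ for every $M\ge K/32$.

\medskip
\textbf{Step 3.} \emph{The nonlinear terms.}
Let $\tilde u=\sum_{K/4\le M\le4K}u_M$. By the frequency supports,
$$
P_K(u^3)=P_K(3l^2\tilde u+3lh^2+h^3).
$$
So $u_K$ solves an equation of the required form, with $f=-\sigma h^3$ and $\rho^{1/2}g=-3\sigma(l^2\tilde u+lh^2)$. By \eqref{point}, we can take $|g|\lesssim\kappa\rho^{1/2}|\tilde u|+\kappa^{1/2}h^2$. Hence \eqref{sub1} and \eqref{sub2} give
$$
\norm{g}_{L^2(J)}\lesssim(R^{-1}+R^6\eps^2)d_K,\qquad K^{3/4}\norm{f}_{L^{4/3}(J)}\lesssim R^9\eps^3d_K^{3/2}.
$$
Since $u^\sharp=P_{>K/32}h$, the same bounds and \eqref{bil} give
$$
\B_K(J)\lesssim\sum_{M>K/32}[l,u_M]_{K,J}+K^{1/2}\norm{h}_{L^4(J)}^2\lesssim(R^{-1/2}+R^6\eps^2)d_K .
$$
We fix $R$, and then $\eps$, so that \eqref{L2} holds and $\B_K(J)\le\gamma d_K$.

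By \eqref{H3}, Lemma \ref{lem:lin} applies with $\theta=\delta^{1/24}d_K^{-1/2}$. It yields
\begin{equation}\label{impr}
\norm{u_K}_{Y_K(J)}\le Ad_K,\qquad K^{1/4}\norm{u_K}_{L^4(J)}\le A\delta^{1/24}d_K^{1/2}.
\end{equation}
If $A\delta^{1/24}\le\eps$, this proves \eqref{L1} and the first two parts of $S(\lambda)$, for every $K$.

\medskip
\textbf{Step 4.} \emph{The transfer of mass.}
By Lemma \ref{lem:forms}(iii), $\norm{e_K}_{L^1(J\times\R)}\le C_2d_K^2$ with $C_2=C_2(m)$. This suffices if $C_2d_K^2\le\eps$. Otherwise \eqref{H3} gives $K^3|J|\le\delta(C_2/\eps)^6$. In that case we use Lemma \ref{lem:forms}(ii), Bernstein's inequality for $u_{\le K}$, and \eqref{impr} for each $u_M$ with $M>K$. The last is allowed because $\ell_M\ge\ell_K$. Since $d_M\le m$, we get
$$
\norm{e_K}_{L^1(J\times\R)}\lesssim K\norm{u}_{L^4(J)}^4\lesssim K^3|J|+\delta^{1/6}\lesssim\delta\eps^{-6}+\delta^{1/6}.
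$$
This is at most $\eps$ when $\delta$ is small enough, which completes the proof of $S(\lambda)$.
\qed

\section{Modified energy and almost conservation law}\label{S:energy}

\subsection{The modified energy}
Our modified energy is $\E[u_{\le N}]$. Above the frequency $N$, we follow the mass of each dyadic piece.

\begin{lemma}\label{lem:energy}
For every $K$,
$$
\frac{d}{dt}\norm{u_K}_2^2=-2\sigma\Lambda_2(u),\qquad\frac{d}{dt}\E[u_{\le K}]=-\sigma K^2\Lambda_3(u)-\mathcal S,
$$
where $\int_J|\mathcal S|\,dt\lesssim\norm{u_{\le K}}_{L^\infty(J)}^2\,\B_K(J)^2$.
\end{lemma}

\proof
The first identity follows from \eqref{mzk}. Let $P=P_{\le K}$ and $v=Pu$. Multiplying \eqref{veq} by $-\Delta v-\sigma v^3$ gives the second identity, with
$$
\mathcal S=\int v^3\,\partial_x\big(v^3-P(u^3)\big)\,dz .
$$
This is a six-linear form in $u$, and we expand each argument as $u^\flat+u^\sharp$. If five arguments are $u^\flat$, then the sixth frequency has size at most $5K/16$. All cutoffs then equal $1$, and the term vanishes. So every nonzero term has at least two arguments $u^\sharp$.

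Write the outer multipliers as convolutions, as in Lemma \ref{lem:forms}. Each term is then bounded by $K$ times an average of integrals of products of six translated factors. The factors are $u^\flat=Pu^\flat$, $Pu^\sharp$ and $u^\sharp$, and the last kind occurs at most three times. Choose four factors that include every $u^\sharp$, and at least two of the kinds $u^\sharp$ or $Pu^\sharp$. Estimate these four as in Lemma \ref{lem:forms}(iii). The other two are $u^\flat=P_{\le K/32}v$ or $Pu^\sharp=v-u^\flat$, and both are $O(\norm{v}_{L^\infty(J)})$.
\qed

\medskip
Bernstein's inequality gives $\norm{u_{\le N}}_\infty\lesssim N$. So, under the hypotheses of Proposition \ref{prop:long}, for $K\ge N$ and $t\in[0,T]$,
\begin{equation}\label{crude}
\begin{aligned}
\big|\norm{u_K(t)}_2^2-\norm{u_K(0)}_2^2\big|&\lesssim\gamma^2d_K^2,\\
\big|\E[u_{\le N}(t)]-\E[u_{\le N}(0)]\big|&\lesssim\gamma^2N^2d_N^2 .
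\end{aligned}
\end{equation}
This is already enough for global existence; see Remark \ref{rem:crude}.

\subsection{Gain of a power}
To obtain \eqref{growth} down to $s=\frac14$, we replace $\gamma^2$ by a power of $d_K$. The reason for the gain is that $\Lambda_2$ and $\Lambda_3$ vanish on four waves with the same group velocity.

\begin{lemma}\label{lem:free}
Let $K=1$, $R\ge1$, and let $\Lambda$ be $\Lambda_2$ or $\Lambda_3$. If $f$ has Fourier support in $\{1/R\le|\zeta|\le2R\}$, then for every interval $I$
$$
\Big|\int_I\Lambda(U(t)f)\,dt\Big|\lesssim R\,|I|^{1/12}\norm{f}_2^4 .
$$
\end{lemma}

\proof
Let $\Gamma=\{\zeta_1+\dots+\zeta_4=0\}$ and $\chi_j=\chi(\zeta_j)$. After symmetrizing in the four arguments, $\Lambda(f)$ is a constant multiple of $\int_\Gamma a\prod_j\widehat f(\zeta_j)$, where
$$
a=\sum_j\xi_j\big(\chi(\zeta_j)-\chi(2\zeta_j)\big)^2\qquad\text{or}\qquad a=\sum_j\xi_j|\zeta_j|^2\big(\chi_1\chi_2\chi_3\chi_4-\chi_j^2\big).
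$$
Both symbols are Lipschitz on $\Gamma$. By oddness, they vanish when $\zeta_1+\zeta_j=0$ for some $j\ge2$. Hence $|a|\lesssim\min_{j\ge2}|\zeta_1+\zeta_j|$. This bound is preserved when we pass to the symmetrized variables, as we now do.

Let $\mu=\max_{i,j}\big(|\xi_i^2-\xi_j^2|+|\eta_i^2-\eta_j^2|\big)$. On $\Gamma$ we have
$$
2(\xi_1+\xi_2)(\xi_1+\xi_3)=(\xi_1^2-\xi_2^2)-(\xi_3^2-\xi_4^2),
$$
and the same holds with the indices $2,3,4$ permuted. So at most one of the three numbers $|\xi_1+\xi_j|$, $j\ge2$, exceeds $\mu^{1/2}$. The same is true for $\eta$. Some index $j$ is therefore exceptional for neither, and $|a|\lesssim\mu^{1/2}$.

Put $\Omega=\sum_j(\xi_j^3+\eta_j^3)$. Then $|\int_Ie^{it\Omega}dt|\lesssim\sum_\tau\tau e^{-\tau^2\Omega^2}$, where $\tau$ runs over the dyadic numbers with $\tau\le|I|$. By symmetry, it suffices to estimate the sum over $\tau$ of
$$
\int_\Gamma|\xi_1^2-\xi_2^2|^{1/2}\,\tau e^{-\tau^2\Omega^2}\prod_j|\widehat f(\zeta_j)|=c\iint e^{-t^2/4\tau^2}H\,V^2\,dz\,dt .
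$$
Here $V$ is the free solution whose data have Fourier transform $|\widehat f|$, and $H$ is the bilinear multiplier with symbol $|\xi_1^2-\xi_2^2|^{1/2}$ applied to $(V,V)$.

We claim that $\norm{H}_{L^2(\R^3)}\lesssim R^{1/2}\norm{f}_2^2$. The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^3+\xi_2^3)$ is at most two-to-one off a null set, with Jacobian $3|\xi_1^2-\xi_2^2|$. So, for fixed $\eta_1$ and $\eta_2$, Plancherel's theorem bounds the $L^2_{t,x}$ norm of the corresponding part of $H$ by $C\norm{\widehat f(\cdot,\eta_1)}_{L^2}\norm{\widehat f(\cdot,\eta_2)}_{L^2}$. This is the bilinear Airy estimate of \cite{Gr}. The claim follows from Plancherel's theorem in $y$ and the Cauchy-Schwarz inequality in $\eta_1$, which ranges over an interval of length $O(R)$.

By Lemma \ref{lem:str}, the $L^4$ norm of $V$ on any time interval of length $\tau$ is $O(R^{1/8}\tau^{1/24}\norm{f}_2)$. So the displayed integral is $O(R^{3/4}\tau^{1/12}\norm{f}_2^4)$, and we sum over $\tau$.
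\qed

\begin{propn}\label{prop:ac}
There is an absolute constant $\beta_0\in(0,1)$ with the following property. Assume the hypotheses of Proposition \ref{prop:long} with $\gamma=1$, and let $d_N\le1$. Then, for $K\ge N$ and $t\in[0,T]$,
\begin{align*}
\big|\norm{u_K(t)}_2^2-\norm{u_K(0)}_2^2\big|&\lesssim d_K^{2+\beta_0},\\
\big|\E[u_{\le N}(t)]-\E[u_{\le N}(0)]\big|&\lesssim N^2d_N^{2+\beta_0}.
\end{align*}
\end{propn}

\proof
Let $J=[0,t]$. Bernstein's inequality and \eqref{H1} give
$$
\norm{u_{\le N}}_{L^\infty(J)}\lesssim\sum_{M\le N}M\,(mNd_N/M)^{1/2}\lesssim Nd_N^{1/2}.
$$
So the term $\mathcal S$ in Lemma \ref{lem:energy} contributes $O(N^2d_N^3)$. It remains to show that $|\int_J\Lambda(u)\,dt|\lesssim d_K^{2+\beta_0}$ for $K\ge N$, where $\Lambda$ is $\Lambda_2$ or $\Lambda_3$.

By scaling we take $K=1$, and we write $d=d_1$. Then $|J|\le d^{-12}$ and $\ell_M\ge T\min(1,M)^9$. By Lemma \ref{lem:forms}(iii) and \eqref{L1}, we may assume that $d$ is small in terms of $m$. Let $R\sim d^{-\alpha}$, where $\alpha\in(0,\frac1{11}]$ is an absolute constant to be chosen. The exponents $C$ below are absolute and do not depend on $\alpha$.

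\medskip
\textbf{Step 1.} \emph{Removing very low and very high frequencies.}
Subdivide $J$ and use \eqref{L1} and Lemma \ref{lem:forms}(iii). This gives
$$
\norm{e_{1/R}}_{L^1(J\times\R)}\lesssim R^{11}d^2,\qquad\norm{e_{1/32}}_{L^1(J\times\R)}\lesssim d^2,
$$
so both norms are at most $1$. In the same way,
$$
\norm{u_M}_{Y_M(J)}\lesssim d,\qquad\norm{u_M}_{L^4(J)}\lesssim M^{-1/4}d^{1/2}\qquad\text{for }M>\tfrac1{32}.
$$
Write $u=w_1+w_2+w_3+w_4$, where
$$
w_1=u_{\le1/R},\qquad w_2=u^\flat-w_1,\qquad w_3=u^\sharp-w_4,\qquad w_4=u_{>R}.
$$
Estimate \eqref{bil}, with $\kappa=1/R$ and with $\kappa=1/32$, gives
$$
[w_1,w_3]+[w_1,w_4]+[u^\flat,w_4]\lesssim R^{-1/2}d .
$$
H\"older's inequality gives $[w_3,w_3]\lesssim d$ and $[w_3,w_4]+[w_4,w_4]\lesssim R^{-1/4}d$. Also $[u^\flat,u^\sharp]\lesssim d$ by \eqref{L1}. Therefore every bracket $[w_i,w_j]$ with $j\in\{3,4\}$ is $O(d)$, and it is $O(R^{-1/4}d)$ if it involves $w_1$ or $w_4$.

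By Lemma \ref{lem:forms}(i), each nonzero term in the expansion of $\Lambda(u)$ has at least two arguments in $\{w_3,w_4\}$. We place them in different brackets in Lemma \ref{lem:forms}(ii). With $w=w_2+w_3=\sum_{1/R<M\le R}u_M$, we conclude that
$$
\int_J|\Lambda(u)-\Lambda(w)|\,dt\lesssim R^{-1/4}d^2 .
$$

\textbf{Step 2.} \emph{Approximation by free solutions.}
Divide $J$ into $R^9$ intervals of length at most $\ell_{1/R}$. By \eqref{L1}, $\norm{w}_{L^4(J)}\lesssim R^Cd^{1/2}$. On each of these intervals, each of the $O(\log R)$ pieces $u_M$ of $w$ solves an equation with forcing terms $g_M$ and $f_M$ that obey \eqref{L2}.

Let $n\sim d^{-1/2}$ be an integer. Subdivide further, so that every new interval carries at most the fraction $1/n$ of each integral $\iint|g_M|^2$ and $\iint|f_M|^{4/3}$. This produces $O(R^Cn)$ intervals $I$. Let $t_I$ be the left endpoint of $I$, and put $w_I(t)=U(t-t_I)w(t_I)$. Apply Lemma \ref{lem:lin}, with $\theta=d_M^{-1/2}$, to $u_M(t)-U(t-t_I)u_M(t_I)$. Since $d_M\le Rd$, summing over $M$ gives
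$$
\norm{w-w_I}_{L^4(I)}\lesssim R^Cn^{-1/2}d^{1/2},\qquad\Big(\sum_I\norm{w-w_I}_{L^4(I)}^4\Big)^{1/4}\lesssim R^Cn^{-1/4}d^{1/2}.
$$
By Lemma \ref{lem:forms}(ii) and H\"older's inequality,
$$
\sum_I\int_I|\Lambda(w)-\Lambda(w_I)|\,dt\lesssim R^Cn^{-1/4}d^2 .
$$

\textbf{Step 3.} \emph{The free solutions.}
We have $\norm{w(t_I)}_2\lesssim R^Cd$ and $|I|^{1/12}\le d^{-1}$. So Lemma \ref{lem:free} gives $\sum_I|\int_I\Lambda(w_I)\,dt|\lesssim R^Cnd^3$. Altogether,
$$
\Big|\int_J\Lambda(u)\,dt\Big|\lesssim\big(R^{-1/4}+R^Cd^{1/8}\big)d^2 .
$$
We choose $\alpha$ so that $C\alpha\le\frac1{16}$, and take $\beta_0=\alpha/4$.
\qed

\section{Proof of the main theorems}\label{S:proof}

Let $\beta=\beta_0/8$. Both theorems follow from one a priori estimate.

\begin{propn}\label{prop:apriori}
Let $\frac14\le s<1$ and $C_0\ge1$. Let $u$ be a smooth solution on $[0,T]$ with $\norm{u_0}_{H^s}\le C_0$. Assume that
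\begin{equation}\label{coer}
\norm{\nabla u_{\le N}(t)}_2^2\le C_0\big(\E[u_{\le N}(t)]+C_0\big)\qquad\text{for all }t\in[0,T],\ N\ge C_0 .
\end{equation}
Then $\sup_{[0,T]}\norm{u(t)}_{H^s}\le C(s,C_0)\,(1+T)^{\frac{s(1-s)}{12s-3+\beta}}$.
\end{propn}

\proof
Take $m=C_0$, and let implicit constants depend on $s$ and $C_0$. Define
$$
D(K)=K^{-1}+\norm{\min(1,|\nabla|/K)\,u_0}_2 .
$$
Then $D(K)$ is nonincreasing, while $KD(K)$ is nondecreasing and at least $1$. Since $\sum_KK^{2s}\min(1,|\zeta|/K)^2\lesssim|\zeta|^{2s}$, we have
\begin{equation}\label{Dsum}
\sum_{K\ge1}K^{2s}D(K)^2\lesssim1,\qquad\text{and so}\qquad D(K)\lesssim K^{-s}\quad\text{for }K\ge1.
\end{equation}
Also $\norm{u_K(0)}_2\le2D(K)$ and $\norm{\nabla u_{\le N}(0)}_2\le2ND(N)$. By \eqref{GN}, $\E[u_{\le N}(0)]\lesssim N^2D(N)^2$.

Let $B\ge6$ be a constant to be chosen, and let $N\ge C_0$ be large in terms of $B$. Put
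$$
d_K=BD(K)\quad\text{for }K\ge N,\qquad d_K=Nd_N/K\quad\text{for }K\le N .
$$
Then $\frac12d_K\le d_{2K}\le d_K$ for all $K$, and $d_N\le1$. The function $\Phi(t)=\sup_K\norm{u_K(t)}_2/d_K$ is continuous, because $d_K\ge Nd_N/K$ and $u\in C([0,T];H^1)$.

Suppose that $\Phi\le1$ on $[0,T']$, where $T'\le T$. Divide $[0,T']$ into $L=\lceil N^\beta\rceil$ equal intervals. Since $s\ge\frac14$, for $K\ge N$ we have
$$
\frac{T'}{L}K^3d_K^{12}\lesssim B^{12}\,TN^{3-12s-\beta}.
$$
Thus \eqref{H2}, with $\delta=\delta(m,1)$, holds on each of these intervals if we take
\begin{equation}\label{Nchoice}
N\sim C(B)\,(1+T)^{\frac1{12s-3+\beta}}
\end{equation}
with $C(B)$ large. We apply Proposition \ref{prop:ac} on each interval and add the increments. For $K\ge N$, \eqref{Dsum} gives
$$
Ld_K^{2+\beta_0}\lesssim B^3N^{\beta-\beta_0/4}D(K)^2=B^3N^{-\beta}D(K)^2 .
$$
So, if $C(B)$ is large enough, on $[0,T']$ we have
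\begin{equation}\label{final}
\norm{u_K(t)}_2\le3D(K)\quad\text{for }K\ge N,\qquad\norm{\nabla u_{\le N}(t)}_2\le C_3ND(N).
\end{equation}
The second bound uses \eqref{coer} and $ND(N)\ge1$. The constant $C_3\ge2$ does not depend on $B$.

For $K<N$ we have $\norm{u_K}_2\le2K^{-1}\norm{\nabla u_{\le N}}_2$. Hence, with $B=4C_3$, the bounds \eqref{final} imply $\Phi\le\frac12$. They also hold at $t=0$, so by continuity they hold on all of $[0,T]$. Interpolation and \eqref{Dsum} now give
$$
\norm{u(t)}_{H^s}\lesssim1+\norm{\nabla u_{\le N}(t)}_2^s+\Big(\sum_{K>N}K^{2s}D(K)^2\Big)^{1/2}\lesssim N^{s(1-s)} .
$$
Together with \eqref{Nchoice}, this proves the proposition.
\qed

\medskip
\textbf{Proof of Theorem \ref{thm:main}:}
By persistence of regularity, we may assume $s<1$. By the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to consider $t\ge0$. Let $u^n$ be the smooth solution with data $P_{\le2^n}u_0$. If $T<T^*$, then $u^n$ is defined on $[0,T]$ for large $n$ and converges to $u$ in $C([0,T];H^s)$.

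Mass conservation gives $\norm{u^n_{\le N}(t)}_2\le\norm{u_0}_2$. So $u^n$ satisfies \eqref{coer} with $C_0$ independent of $n$ and $T$. This is immediate if $\sigma=-1$, and it follows from \eqref{GN} and \eqref{mass} if $\sigma=1$. By Proposition \ref{prop:apriori}, $u$ satisfies the bound \eqref{growth} on $[0,T]$ for every $T<T^*$. Therefore $T^*=\infty$.
\qed

\begin{rem}\label{rem:crude}
Global existence does not need Proposition \ref{prop:ac}. In the proof of Proposition \ref{prop:apriori}, one can take $L=1$ and use \eqref{crude}, with $\gamma$ a small multiple of $1/B$. By \eqref{Dsum}, $K^{1/4}D(K)\to0$ as $K\to\infty$. So \eqref{H2} holds for any given $T$ once $N$ is large, uniformly for the data $P_{\le2^n}u_0$. At $s=\frac14$, the resulting bound depends on $u_0$ itself and not only on its norm.
\end{rem}

\textbf{Proof of Theorem \ref{thm:conc}:}
Suppose that the conclusion fails for some $r$. After a translation in time, there is $\mu<\norm{\varphi}_2$ such that $\norm{u(t)}_{L^2(B(z_0,r))}\le\mu$ for all $z_0$ and all $t\in[0,T^*)$. Choose $\vartheta<1$ with $\mu<\vartheta\norm{\varphi}_2$. Then choose a nonzero $\psi\in C_c^\infty(B(0,r))$ with $0\le\psi\le1$ and $\int\psi^4\ge\vartheta\int\psi^2$. Write $\psi_{z_0}=\psi(\cdot-z_0)$.

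Fix $T<T^*$, and let $u^n$ be as above, with $n$ large. Let $v=u^n_{\le N}(t)$, where $t\le T$. The commutator of $\psi_{z_0}$ and $P_{\le N}$ has norm $O(N^{-1}\norm{\nabla\psi}_\infty)$ on $L^2$. Hence $\norm{\psi_{z_0}v}_2\le\vartheta\norm{\varphi}_2$ for all $z_0$ and all $N\ge N_0$, with $N_0$ independent of $n$ and $T$. Apply \eqref{GN} to $\psi_{z_0}v$ and integrate in $z_0$. Since $\int\psi\nabla\psi=0$, we get
$$
\norm{\psi}_4^4\norm{v}_4^4\le2\vartheta^2\big(\norm{\psi}_2^2\norm{\nabla v}_2^2+\norm{\nabla\psi}_2^2\norm{v}_2^2\big).
$$
It follows that $\E[v]\ge\frac{1-\vartheta}2\norm{\nabla v}_2^2-C$. So $u^n$ satisfies \eqref{coer} with $C_0$ independent of $n$ and $T$. By Proposition \ref{prop:apriori}, $\norm{u(t)}_{H^{1/4}}$ is bounded on $[0,T^*)$. This contradicts $T^*<\infty$.
\qed

\end{document}
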